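# Worst-Case Privacy Guarantees in Posterior Sampling under Contamination

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hu, Aslett, Dai, Pollock and Roberts proposed to privatise Bayesian inference by replacing each record, with probability $p$, by a heavy-tailed draw and then sampling from the posterior. Their guarantee holds with high probability for datasets generated by the model. We show that, if the replacements are kept secret, the same procedure is differentially private for *every* pair of neighbouring datasets. For regular models with compact parameter space and arbitrary observation space, the privacy level is $\epsilon\lesssim\sqrt{\log(n/\delta)/(np)}$ up to logarithmic factors. We give a model in which this order is exact. Whenever $p\to0$, the output law approaches the uncontaminated posterior in total variation. On unbounded parameter spaces, privacy depends on the tails of the prior and of the contamination. For linear regression with a Gaussian prior we find the exact exponent of $\epsilon$, and the threshold beyond which privacy fails.

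## 1. Introduction

Differential privacy (Dwork et al., 2006) asks that a released quantity have nearly the same law whatever value one record takes. An algorithm with output law $Q_X$ on input $X\in\mathcal X^n$ is $(\epsilon,\delta)$-differentially private (DP) if

$$Q_X(S)\le e^{\epsilon}Q_Z(S)+\delta \tag{1}$$

for all measurable $S$ and all *neighbours* $X,Z$, that is, datasets differing in one entry. No model for the data enters this definition. The question studied here is whether a posterior draw can satisfy (1), with $\epsilon\to0$, at no asymptotic cost to inference.

### 1.1 Related Literature

A posterior draw is private when the log-likelihood ratios are bounded (Wang et al., 2015; Dimitrakakis et al., 2017). Jewson et al. (2023) obtain boundedness from a robust loss. Minami et al. (2016) and Gopi et al. (2022) use convexity instead. Zhou and Liu (2026) recently unified and sharpened several such bounds through Rényi divergences. These guarantees improve with $n$ only if the likelihood is tempered, the prior is sharpened, or the data are guaranteed to supply curvature. Tempering loses efficiency (Foulds et al., 2016). Efficient private *estimators* can be built by other means (Smith, 2008).

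The closest work is Hu et al. (2024), who contaminate the data at rate $p_n$ and treat the contaminated dataset as the input. Their Theorem 4 gives random differential privacy in the sense of Hall et al. (2013): inequality (1) holds with high probability when $X$ and $Z$ are drawn from the model. In regular models their $\epsilon_n$ is at best of order $p_n^{-1}\sqrt{\log(1/\delta_n)/n}$. Their worked examples reach $\epsilon_n\asymp n^{-1/(2q)}$ for $q>4$. Their Remark 2 mentions contamination at runtime, but does not analyse the privacy that its randomness provides.

Our proofs draw on three earlier ideas. The replaced records form a *privacy blanket*, as in the shuffle model (Balle et al., 2019). They also perturb the objective, as in Chaudhuri et al. (2011) and, without convexity, Neel et al. (2020) and Block et al. (2024). Finally, in spin glass theory a small random perturbation is used to control the overlap of independent draws from a Gibbs measure (Ghirlanda and Guerra, 1998; Barbier, 2021). We need such control conditionally on one of the draws, and for arbitrary data.

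### 1.2 Motivations

A guarantee that assumes the model gives no protection when the model is wrong, or when an adversary supplies some of the records. Removing this assumption is not a matter of sharper posterior contraction. Contaminated likelihoods are typically not log-concave, and suitable data produce two modes whose odds change by a constant factor when one record changes.

The random replacements make such ties unlikely. Their effect on the log-likelihood fluctuates on the scale $\sqrt{np}$, which suggests a privacy level of order $(np)^{-1/2}$. The usual blanket argument does not give this rate, since a continuous record is never duplicated by the blanket. Our argument uses the randomness of the blanket and of the posterior draw together.

### 1.3 Our contributions

- We prove a finite-sample, worst-case privacy bound for the contaminated sampler (Theorem 3). It needs no convexity and no assumption on how the data arose. A second bound needs only continuity of the model (Theorem 4).
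- We show that the output law converges in total variation to the uncontaminated posterior (Theorem 5). Hu et al. prove convergence of the Fisher information.
- We show that the rate is optimal, and that no vanishing worst-case bound holds in general for pre-contaminated input (Theorem 8).
- We determine the privacy exponent for linear regression with a Gaussian prior on the whole parameter space (Theorem 10).

Informally, the conclusions for regular models are as follows.

**Result.** *On a compact parameter space, with a heavy-tailed contamination, (1) holds for all neighbours with*
$$\epsilon\lesssim\sqrt{\frac{\log(n/\delta)}{np}}$$
*up to logarithmic factors. This order cannot be improved in general. If the model is correct and $p\to0$, the output is asymptotically a draw from the uncontaminated posterior.*

For polynomially small $\delta$, it therefore suffices to replace polylogarithmically many records. The bound of Hu et al. tends to zero only if $np_n\gg\sqrt n$.

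### 1.4 Organisation of the Paper

Section 2 defines the sampler and derives a formula for its privacy loss. Section 3 states the assumptions and main theorems. Section 4 gives lower bounds, Section 5 treats regression models, and Section 6 lists what remains open. Longer proofs are in the appendices.

## 2. Preliminaries

### 2.1 Differential Privacy in Bayesian Inference

Let $(\mathcal X,\mu)$ be a $\sigma$-finite measure space and $\Omega\subseteq\mathbb R^d$ a Borel set with prior $\pi_0$. The model is a jointly measurable family of $\mu$-densities $f_\theta$, $\theta\in\Omega$. Throughout, $n\ge2$ and $p,\delta\in(0,1/2]$. The letters $c,C$ denote positive constants that may change between lines.

We write $\epsilon^*(\delta)$ for the infimum of the $\epsilon$ for which an algorithm is $(\epsilon,\delta)$-DP. Iterating (1) shows that, if $X$ and $Z$ differ in $k$ entries,

$$Q_X(S)\le e^{k\epsilon}\{Q_Z(S)+k\delta\}. \tag{2}$$

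### 2.2 Contamination at Runtime

Fix a density $g>0$ with law $G$, and put

$$k_\theta=(1-p)f_\theta+pg,\qquad r_\theta=k_\theta/g,\qquad \ell_\theta=\log r_\theta .$$

Then $r_\theta\ge p$ and $\int r_\theta\,dG=1$.

**Definition 1 (Contaminated sampler).** Given $X\in\mathcal X^n$, replace each entry independently, with probability $p$, by a fresh draw from $G$. Call the result $Y$. Release one draw from

$$\pi(d\theta\mid Y)\propto\prod_{i=1}^n r_\theta(Y_i)\,\pi_0(d\theta).$$

From now on $Q_X$ is the law of this draw.

The two steps are those of Hu et al. The quantities $p$ and $g$ are public, while $Y$ and the replaced positions are secret. Further draws use fresh contamination, and their privacy costs compose in the usual way.

### 2.3 Decomposition of the Privacy Loss

Let $\bar r_\theta\ge\sup_x r_\theta(x)$ be a measurable function of $\theta$.

**Assumption 1 (Prior tail).** There is a Borel set $\Omega_n\subseteq\Omega$ on which $\bar r_\theta$ is bounded and for which

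$$\int_{\Omega\setminus\Omega_n}(\bar r_\theta/p)^n\,\pi_0(d\theta)\le\delta/8 .$$

Let $\pi$ be the prior conditioned on $\Omega_n$. Fix a list $\mathcal D$ of records and an integer $K$ with $|\mathcal D|+K=n-1$. Let $P_x$ be the law of a draw from the posterior with prior $\pi$, given $\mathcal D$, the record $x$, and $K$ unobserved independent draws from $G$. More precisely, $P_x$ is that posterior averaged over the $K$ draws.

**Proposition 1.** *Let Assumption 1 hold, $\epsilon\le1$ and $np\ge16\log(4/\delta)$. Suppose that a set $S$ satisfies $P_x(S)\le e^\epsilon P_z(S)+\delta/4$ for all $x,z,\mathcal D$ and all $K\ge np/4$. Then (1) holds for $S$ and all neighbours.*

*Proof.* The normalising constant of $\pi(\cdot\mid Y)$ is at least $p^n$, so every posterior gives $\Omega\setminus\Omega_n$ mass at most $\delta/8$. Passing from $\pi_0$ to $\pi$ therefore costs at most $(1+e)\delta/8<\delta/2$ in (1).

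Now condition on the set of replaced positions. If it contains the position at which $X$ and $Z$ differ, the two output laws coincide. Otherwise they are $P_x$ and $P_z$, with $K\sim\mathrm{Bin}(n-1,p)$. Chernoff's bound gives $\mathbb P(K<np/4)\le e^{-np/16}\le\delta/4$. ∎

To compare $P_x$ with $P_z$ we move from $x$ to $z$ gradually. For $t\in[0,1]$ and a list $W$ of records, define

$$\pi_t(d\vartheta\mid W)\propto r_\vartheta(x)^{1-t}r_\vartheta(z)^t\prod_{y\in\mathcal D}r_\vartheta(y)\prod_{y\in W}r_\vartheta(y)\,\pi(d\vartheta),$$

and let $F_t(\vartheta,W)$ be its density with respect to $\pi$. Put

$$q_t(\theta)=\int F_t(\theta,W)\,G^K(dW),\qquad 
\nu_{t,\theta}=\int\pi_t(\cdot\mid W)\,\frac{F_t(\theta,W)}{q_t(\theta)}\,G^K(dW).$$

Then $q_0$ and $q_1$ are the densities of $P_x$ and $P_z$. The measure $\nu_{t,\theta}$ is the law of a second draw from the same random posterior, given that the first draw equals $\theta$.

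**Proposition 2.** *With $\Delta(\theta)=\ell_\theta(z)-\ell_\theta(x)$,*

$$\frac{d}{dt}\log q_t(\theta)=\int\{\Delta(\theta)-\Delta(\vartheta)\}\,\nu_{t,\theta}(d\vartheta). \tag{3}$$

*Proof.* We have $\partial_tF_t(\theta,W)=F_t(\theta,W)\{\Delta(\theta)-\int\Delta\,d\pi_t(\cdot\mid W)\}$. All terms are bounded, so we may differentiate under the integral defining $q_t$. ∎

The privacy loss is thus small whenever the second draw stays close to the first.

## 3. Main Results

### 3.1 Main Assumptions

**Assumption 2 (Entropy).** The set $\Omega_n$ has a Borel partition into $\mathcal N$ cells such that $|\ell_\theta(x)-\ell_\vartheta(x)|\le1/(n+2)$ for all $x$ whenever $\theta$ and $\vartheta$ share a cell.

The next two assumptions concern a Borel set $A\subseteq\Omega_n$ of outputs. The main case is $A=\Omega_n$.

**Assumption 3 (Heavy-tailed contamination).** There is $B\ge1$ such that, for all $\theta\in A$,

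$$\bar r_\theta\le B\qquad\text{and}\qquad G\{y:f_\theta(y)\le p\,g(y)/\sqrt n\}\ge1/B .$$

**Assumption 4 (Regularity).** There are $\Lambda\ge1$ and $\beta\in[1,2]$ with the following property. For each $\theta\in A$ there is a measurable map $\phi_\theta$ from $\mathcal X$ to the unit ball of a Euclidean space. Write

$$T_\theta(\vartheta)=\int\phi_\theta\,(f_\vartheta-f_\theta)\,d\mu .$$

For each $x$ there is a vector $a$, depending on $x$ and $\theta$, with $\|a\|\le\Lambda$ and

$$|\ell_\vartheta(x)-\ell_\theta(x)-\langle a,T_\theta(\vartheta)\rangle|\le\Lambda\|T_\theta(\vartheta)\|^\beta\qquad\text{for all }\vartheta\in\Omega_n .$$

Assumption 4 is a Taylor bound in which the parameter is measured through the means of bounded statistics. Section 3.3 shows that regular models have $\beta=2$.

### 3.2 DP under Bayesian Sampling

**Theorem 3.** *There is an absolute constant $C$ such that the following holds. Suppose that Assumptions 1–4 hold and that*

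$$\epsilon:=C\Lambda\left\{\frac{B\log(n\mathcal N/\delta)}{np}\right\}^{\beta/4}\le1 .$$

*Then for all neighbours $X,Z$ and all Borel sets $S$,*

$$Q_X(S)\le e^\epsilon Q_Z(S)+\delta+Q_X(\Omega_n\setminus A).$$

*In particular, if $A=\Omega_n$, the contaminated sampler is $(\epsilon,\delta)$-DP.*

*Sketch Proof.* Put $\gamma=\sqrt{B\log(n\mathcal N/\delta)/(np)}$, and consider adding two more draws from $G$.

- A typical output $\theta$ carries little information about the draws from $G$. By exchangeability, the two extra draws keep their law, conditionally on $\theta$, up to an error $O(\gamma)$. So, in an averaged sense, their values hardly affect the output density at $\theta$.
- Values at which $f_\theta$ is negligible can hardly increase this density.
- Values drawn from $k_\theta$ multiply it by $1+\chi$, where $\chi$ is the mean $\chi^2$-divergence between $k_\theta^{\otimes2}$ and the posterior predictive law. Hence $\chi=O(\gamma)$.

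It follows that both the mean and the second moment of $T_\theta$ under $\nu_{t,\theta}$ are $O(\gamma)$. Assumption 4 and (3) then bound the privacy loss. Appendix A.1 gives the full proof. ∎

If the sharp rate is not required, identifiability and differentiability can be dropped.

**Theorem 4.** *(i) Let Assumption 1 hold. Suppose that for each $x$ there is a set $E_x$ with $G(E_x)\ge1/B$ and $|\ell_\theta(y)-\ell_\theta(x)|\le\eta$ for all $y\in E_x$ and $\theta\in\Omega_n$. Then the sampler is $(\epsilon,\delta)$-DP with*

$$\epsilon=4\eta+11\sqrt{B\log(32B/\delta)/(np)},$$

*provided that $\epsilon\le1$.*

*(ii) Let $\Omega$ be closed and let $\mathcal X$ be a metric space on which $G$ has full support. Suppose that $f_\theta(x)/g(x)$ is jointly continuous. Suppose also that the functions $\theta\mapsto f_\theta(x)/g(x)$, $x\in\mathcal X$, are uniformly bounded and equicontinuous on compact sets. Then for every prior there are $p_n\to0$, $\epsilon_n\to0$ and $R_n\to\infty$ such that the sampler, with prior restricted to $\{\|\theta\|\le R_n\}$, is $(\epsilon_n,e^{-\sqrt n})$-DP for large $n$.*

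The model need be correct only for the statement about accuracy. Let $\pi^0(\cdot\mid X)$ denote the ordinary posterior, computed from $f_\theta$ and the uncontaminated data.

**Theorem 5 (No loss of information).** *Let the model be differentiable in quadratic mean at an interior point $\theta^*$, with nonsingular Fisher information. Let $\pi_0$ have a Lebesgue density that is continuous and positive at $\theta^*$. Suppose that, for some $\kappa>0$ and some $\phi$ with $\|\phi\|\le1$,*

$$\Big\|\int\phi\,(f_\theta-f_{\theta^*})\,d\mu\Big\|\ge\kappa\min(1,\|\theta-\theta^*\|)\qquad\text{for all }\theta\in\Omega .$$

*If $X$ is an i.i.d. sample from $f_{\theta^*}$ and $p_n\to0$, then*

$$\mathbb E\,\|Q_X-\pi^0(\cdot\mid X)\|_{TV}\to0 .$$

*This remains true if the sampler's prior is restricted to sets containing a fixed neighbourhood of $\theta^*$.*

### 3.3 Remarks on Assumptions

**Lemma 6.** *Let $\Omega_n$ be convex, $L\ge1$ and $\kappa\in(0,1]$. Suppose that every function $\theta\mapsto\ell_\theta(x)$ is $L$-Lipschitz and has oscillation at most $L$ on $\Omega_n$. Suppose also that*

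$$\|T_\theta(\vartheta)\|\ge\kappa\min(1,\|\vartheta-\theta\|),\qquad\theta\in A,\ \vartheta\in\Omega_n. \tag{4}$$

*(i) Assumption 4 holds with $\beta=1$ and $\Lambda=L/\kappa$. If $\Omega_n$ lies in a ball of radius $R\ge1$, Assumption 2 holds with $\mathcal N\le(C_dLRn)^d$.*

*(ii) Suppose further that $\|\nabla\ell_\theta(x)\|,\|\nabla^2\ell_\theta(x)\|\le L$, and that there are matrices $\dot T_\theta$ with*

$$\|\dot T_\theta v\|\ge\kappa\|v\|\ \text{ for all }v,\qquad\|T_\theta(\vartheta)-\dot T_\theta(\vartheta-\theta)\|\le\kappa^{-1}\|\vartheta-\theta\|^2 .$$

*Then Assumption 4 holds with $\beta=2$ and $\Lambda=3L/\kappa^4$.*

**Definition 2.** Let $\Omega$ be compact and convex with non-empty interior, and let $b\ge0$. The model is *$b$-regular* if it is identifiable, its Fisher information is everywhere nonsingular, and the following holds for some $C_*$. We have $f_\theta\le C_*g$, and for each $x$ either $f_\theta(x)=0$ for all $\theta$, or $\log f_\theta(x)$ is $C^2$ in $\theta$ with

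$$\|\nabla\log f_\theta(x)\|+\|\nabla^2\log f_\theta(x)\|\le C_*\{1+\log_+(g(x)/f_\theta(x))\}^b .$$

**Corollary 7.** *Let the model be $b$-regular, and suppose that $G\{f_\theta\le pg/\sqrt n\}\ge\omega>0$ for all $\theta$. For every prior on $\Omega$, the sampler is $(\epsilon,\delta)$-DP with*

$$\epsilon=C\log^{2b}(e/p)\sqrt{\frac{\log(n/\delta)}{\omega\,np}},$$

*provided that $\epsilon\le1$. Here $C$ depends only on $f$, $g$ and $\Omega$.*

**Remark 1.** For a Gaussian location model with Student $t_a$ contamination, we may take $b=1/2$ and $\omega\asymp(\log n)^{-a/2}$. In any model, $\omega\ge1/2$ can be arranged by *suppression*. Adjoin a symbol $\bot$ to $\mathcal X$, with $f_\theta(\bot)=0$ and $G\{\bot\}=1/2$. Half of the replaced records are then simply discarded.

**Remark 2.** Our hypotheses are not implied by those of Hu et al. Theirs refer to one true parameter. Ours must cover every parameter towards which a dataset can drive the posterior. Theorem 10 shows that a condition linking the prior to $g$ cannot be avoided.

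## 4. Sharpness of the Privacy Bound

Consider the Cauchy location model with the uniform prior on $\Omega=[-3,3]$. Let $G$ be the equal mixture of a standard Cauchy law and a point mass at $\bot$. This model is $0$-regular with $\omega=1/2$.

**Theorem 8.** *For this model there are constants $c,C,p_0,n_0>0$ such that the following hold for $n\ge n_0$ and $p\le p_0$.*

*(i) If $\delta\le n^{-2}$ and $np\ge C\log(1/\delta)$, then*

$$c\sqrt{\frac{\log(1/\delta)}{np}}\le\epsilon^*(\delta)\le C\sqrt{\frac{\log(1/\delta)}{np}} .$$

*(ii) There are neighbours $Y,Y'$ with $\|\pi(\cdot\mid Y)-\pi(\cdot\mid Y')\|_{TV}\ge1/4$.*

Part (i) shows that Corollary 7 has the correct dependence on $n$, $p$ and $\delta$ simultaneously. Part (ii) shows that the pre-contaminated formulation of Hu et al. cannot be made worst-case with $\epsilon,\delta\to0$. The randomness of the replacements is essential.

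**Remark 3.** Other algorithms cannot do much better. Changing the law of one record at a time shows that, for any $(\epsilon,\delta)$-DP algorithm, the output laws under $f_\theta^{\otimes n}$ and $f_\vartheta^{\otimes n}$ differ by at most $n(\epsilon+\delta)\|f_\theta-f_\vartheta\|_{TV}$ (compare Barber and Duchi, 2014). Locally uniform $\sqrt n$-consistency therefore requires $\epsilon+\delta\gtrsim n^{-1/2}$. When $\delta=n^{-2}$ and $p_n\to0$ slowly, Corollary 7 is within logarithmic factors of this limit.

## 5. Examples

A record is now a pair $(w,y)$. The covariate $w$ lies in a bounded set and has a public law with nonsingular second-moment matrix. Contamination replaces the whole record, drawing $w$ from this law and the response independently. The law of $w$ cancels from $r_\theta$.

On compact parameter sets, logistic and Cauchy regression are $0$-regular when the contaminating response is Bernoulli$(1/2)$ and Cauchy, respectively. With suppression, Corollary 7 gives $\epsilon=C\sqrt{\log(n/\delta)/(np)}$. Without suppression, Theorem 4(ii) still gives $\epsilon_n\to0$.

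We now turn to unbounded parameters. In **linear regression**, $\Omega=\mathbb R^d$ and $y\mid w\sim N(\langle\theta,w\rangle,1)$. The contaminating response has the Student density $g_a$ with $a>0$ degrees of freedom. We take $\bar r_\theta=C(1+\|\theta\|)^{1+a}$.

**Proposition 9.** *Let $p\ge1/n$ and $\log n\le R_0\le R\le n$. Suppose that Assumption 1 holds with $\Omega_n=\{\|\theta\|\le R\}$. Then the conclusion of Theorem 3 holds with $A=\{\|\theta\|\le R_0\}$ and*

$$\epsilon=C\log n\sqrt{\frac{R_0^{1+a}\log(n/\delta)}{np}},$$

*provided that $\epsilon\le1$. For $\delta\ge e^{-n}$ and large $n$, one may take $R=C\sqrt{n\log n}$ for the standard Gaussian prior, and $R=C\log n$ for the prior density proportional to $\exp(-e^{\|\theta\|})$. Theorem 5 applies to both priors.*

The second prior is fixed and has full support. It gives worst-case privacy at the rate $(np)^{-1/2}$, up to logarithms, with neither the response nor the parameter bounded. For the Gaussian prior, the choice $R_0=\log n$ gives the same rate on datasets for which $Q_X(\|\theta\|>\log n)$ is negligible.

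One would like this rate to hold on all datasets for the Gaussian prior too. It does not, and Proposition 9 has the correct exponent.

**Theorem 10.** *Let $d=2$, $w=(1,s)$ with $s$ uniform on $[-1,1]$, and $\pi_0=N(0,I_2)$. Let $p=n^{-\alpha}$ and $\delta=n^{-\tau}$, with $\alpha\in(0,1)$ and $\tau\ge1$. Put*

$$\varkappa=\frac{a-1}{4}+\frac\alpha2 .$$

*If $\varkappa<0$, then $\epsilon^*(\delta)=n^{\varkappa+o(1)}$. If $\varkappa>0$, then $\epsilon^*(\delta)\to\infty$.*

In this range of $p$, a Gaussian prior thus requires contamination with tails heavier than Cauchy. A $t_5$ law, as used in the linear regression experiment of Hu et al., does not give worst-case privacy.

## 6. Discussion

Secret contamination turns a guarantee for typical datasets into a guarantee for all datasets. Its size is governed by the number of replaced records that fall where the model puts mass. This explains both the rate $(np)^{-1/2}$ and its deterioration when the data can push the posterior into the tail of $g$.

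Several questions remain. We do not know whether the exponent $\beta/4$ is sharp for $\beta<2$, or whether the second part of Assumption 3 can be removed without changing the rate. We have not optimised the constant in Theorem 3. Finally, our results concern exact draws. An approximate sampler with total variation error at most $\xi$ on every dataset adds $(1+e^\epsilon)\xi$ to $\delta$.

## Appendix A. Proofs for Section 3

We use Bernstein's inequality in the following form, a consequence of Theorem 3.4 of Pinelis (1994). If $\xi_j$ are independent centred vectors in a Euclidean space, with $\|\xi_j\|\le b$ and $\sum\mathbb E\|\xi_j\|^2\le v$, then

$$\mathbb P\Big(\Big\|\sum\xi_j\Big\|\ge\sqrt{2vt}+\tfrac23bt\Big)\le2e^{-t},\qquad t>0. \tag{5}$$

### A.1 Proof for Theorem 3

**Lemma 11.** *Let $m\ge2$, and let $\mathbb Q$ be an exchangeable law on $\mathcal X^m$ with $d\mathbb Q/dG^m\le e^h$. Let $a_1,a_2$ map $\mathcal X$ to a Euclidean space, with $\|a_i\|\le B$ and $\int\|a_i\|\,dG\le1$. If $\sigma^2:=B(h+1)/m\le1$, then*

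$$\Big|\mathbb E_{\mathbb Q}\langle a_1(y_1),a_2(y_2)\rangle-\Big\langle\int a_1\,dG,\int a_2\,dG\Big\rangle\Big|\le C_0\sigma$$

*for an absolute constant $C_0\ge1$.*

*Proof.* Choose two disjoint blocks of $\lfloor m/2\rfloor\ge m/3$ coordinates. Let $\bar a_i$ be the average of $a_i$ over block $i$, and put $U_i=\|\bar a_i-\int a_i\,dG\|$. By exchangeability, the expectation in the statement equals $\mathbb E_{\mathbb Q}\langle\bar a_1,\bar a_2\rangle$. The difference is therefore at most $\mathbb E_{\mathbb Q}(U_1+U_2+U_1U_2)$.

Since $\int\|a_i\|^2dG\le B$, inequality (5) gives

$$G^m\big(U_i\ge\sqrt{6Bt/m}+4Bt/m\big)\le2e^{-t}.$$

Taking $t=h+s$ and changing measure yields $\mathbb Q\{U_i\ge7\sigma(1+s)\}\le2e^{-s}$ for all $s>0$. Hence $\mathbb E_{\mathbb Q}U_i^2\le C\sigma^2$, and the claim follows by Cauchy–Schwarz. ∎

Fix $\mathcal D,K,x,z$ as in Section 2.3, and ignore cells of zero prior mass. Put $M(\theta)=e/\pi(\text{cell containing }\theta)$. A log-likelihood built from records of total weight at most $n+2$ varies by at most $1$ on a cell. Hence

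$$F_t(\theta,W)\le M(\theta)\quad\text{if }|W|\le K+2,\qquad\text{and}\qquad\int M\,d\pi\le e\mathcal N. \tag{6}$$

Define

$$h_t(\theta)=\log\frac{M(\theta)}{q_t(\theta)}\ge0,\qquad\gamma(h)=C_0\sqrt{\frac{B(h+2\log B+1)}{K}}+\frac1{\sqrt n}.$$

**Lemma 12.** *Let $\theta\in A$, $t\in[0,1]$ and $\gamma=\gamma(h_t(\theta))\le1/4$. Then*

$$\Big\|\int T_\theta\,d\nu_{t,\theta}\Big\|\le40\gamma,\qquad\int\|T_\theta\|^2\,d\nu_{t,\theta}\le160\gamma .$$

*Proof.* We drop $t$ and $\theta$ from $F,q,h,\nu$. Let $\mathbb E^\theta$ denote expectation over $W\in\mathcal X^K$ with density $F(W)/q$ relative to $G^K$. For $y=(y_1,y_2)$ put

$$\rho_\vartheta(y)=r_\vartheta(y_1)r_\vartheta(y_2),\qquad\rho_W=\int\rho_\vartheta\,\pi_t(d\vartheta\mid W),\qquad\rho_\nu=\int\rho_\vartheta\,\nu(d\vartheta)=\mathbb E^\theta\rho_W .$$

Each of these is a probability density with respect to $G^2$, bounded below by $p^2$. Define

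$$u=\mathbb E^\theta\Big[\frac{\rho_\theta}{\rho_W}\Big],\qquad c_+=\int u\,dG^2,\qquad\Xi=\mathbb E^\theta\Big[\frac{(\rho_\theta-\rho_W)^2}{\rho_W}\Big]\ge0 .$$

Expanding the square gives

$$\Xi=\rho_\theta u-2\rho_\theta+\rho_\nu,\qquad\chi:=\int\Xi\,dG^2=\int\rho_\theta u\,dG^2-1\ge0. \tag{7}$$

Since $\rho_\theta\le B^2$, it follows that $c_+\ge B^{-2}$.

By Bayes' formula, $F(W,y)=F(W)\rho_\theta(y)/\rho_W(y)$. Thus $F(W,y)/(qc_+)$ is the density of a law on $\mathcal X^{K+2}$ whose last two coordinates have density $u/c_+$. This law is exchangeable, and by (6) its density is at most $e^{h+2\log B}$. Lemma 11 therefore gives

$$\Big|\int\psi u\,dG^2-c_+\int\psi\,dG^2\Big|\le c_+\gamma \tag{8}$$

for every $\psi(y)=\langle a_1(y_1),a_2(y_2)\rangle$ with $a_1,a_2$ as in that lemma. We apply (8) in three ways.

*Uninformative values.* Let $E$ be the set in Assumption 3, and take $a_1=a_2=\mathbf 1_E/G(E)$. On $E$ we have $r_\theta\le p(1+n^{-1/2})$, so $u\le(1+\gamma)^2$ on $E\times E$. Hence

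$$c_+\le(1+\gamma)^2/(1-\gamma)\le3 .$$

*Values from $k_\theta$.* Take $a_1=a_2=r_\theta$. By (7) and (8),

$$\chi\le c_+(1+\gamma)-1\le\frac{(1+\gamma)^3}{1-\gamma}-1\le7\gamma .$$

*Centred statistics.* Put $\tilde\phi=\frac12(\phi_\theta-\int\phi_\theta k_\theta\,d\mu)$. Then $\|\tilde\phi\|\le1$ and

$$\int\tilde\phi\,r_\vartheta\,dG=\tfrac{1-p}2\,T_\theta(\vartheta).$$

Let $\Phi(y)$ be either $\langle\tilde\phi(y_1),v\rangle$, for a unit vector $v$, or $\langle\tilde\phi(y_1),\tilde\phi(y_2)\rangle$. In both cases $|\Phi|\le1$, the function $\psi=\Phi\rho_\theta$ is admissible in (8), and $\int\psi\,dG^2=0$. Multiplying the first identity in (7) by $\Phi$ and integrating gives

$$\Big|\int\Phi\rho_\nu\,dG^2\Big|\le\chi+c_+\gamma\le10\gamma .$$

The integral on the left equals $\frac{1-p}2\langle\int T_\theta\,d\nu,v\rangle$ in the first case and $\frac{(1-p)^2}4\int\|T_\theta\|^2d\nu$ in the second. Since $p\le1/2$, the lemma follows. ∎

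*Proof for Theorem 3.* The condition $\epsilon\le1$ implies $np\ge C^2B\log(n\mathcal N/\delta)$. In particular $B\le n$, and Proposition 1 is applicable when $C$ is large. Fix $K\ge np/4$ and put $h^*=\log(4e\mathcal N/\delta)$. For an absolute constant $C_1\ge1$,

$$\bar\gamma:=\gamma(h^*+1)\le C_1\sqrt{B\log(n\mathcal N/\delta)/(np)} .$$

Choosing $C\ge400C_1$ ensures that $400\Lambda\bar\gamma^{\beta/2}\le\epsilon\le1$. In particular $\bar\gamma\le1/4$.

Let $\theta\in A$ satisfy $h_0(\theta)\le h^*$. Whenever $h_t(\theta)\le h^*+1$, combining (3), Assumption 4, Lemma 12 and Jensen's inequality gives

$$\Big|\frac d{dt}h_t(\theta)\Big|\le2\Lambda\{40\bar\gamma+(160\bar\gamma)^{\beta/2}\}\le400\Lambda\bar\gamma^{\beta/2}\le\epsilon .$$

As $\epsilon\le1$, the continuous function $t\mapsto h_t(\theta)$ cannot exceed $h^*+1$ on $[0,1]$. Integrating over $t$ gives $q_0(\theta)\le e^\epsilon q_1(\theta)$.

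By (6), the remaining outputs satisfy

$$P_x(h_0>h^*)\le e^{-h^*}\int M\,d\pi\le\delta/4 .$$

Thus $P_x(S)\le e^\epsilon P_z(S)+\delta/4$ for every $S$ disjoint from $\Omega_n\setminus A$. Proposition 1 gives (1) for such $S$, and the statement for general $S$ follows. ∎

### A.2 Proof for Theorem 4

(i) This is the blanket argument of Balle et al. (2019), applied after a small change of the record. Let $P'_x$ be defined as $P_x$, with $x$ replaced by a draw from $G(\cdot\mid E_x)$. Such a replacement changes the posterior density by a factor in $[e^{-2\eta},e^{2\eta}]$. Hence $P_x\le e^{2\eta}P'_x$ and $P'_z\le e^{2\eta}P_z$.

The posterior is symmetric in the records, so

$$P'_x(S)=\int\pi(S\mid\mathcal D,W)\,N_x(W)\,G^{K+1}(dW),\qquad N_x(W)=\frac{\#\{j:W_j\in E_x\}}{(K+1)G(E_x)}\le B,$$

where the posterior has prior $\pi$. Put $\gamma=\sqrt{12B\log(32B/\delta)/(np)}\le1/3$. For $K\ge np/4$, Chernoff's bound shows that both $N_x$ and $N_z$ lie in $[1-\gamma,1+\gamma]$, except with probability $4e^{-K\gamma^2/(3B)}\le\delta/(8B)$. Therefore

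$$P'_x(S)\le\frac{1+\gamma}{1-\gamma}P'_z(S)+\frac\delta8\le e^{3\gamma}P'_z(S)+\frac\delta8 .$$

Since $e^{2\eta}\le2$ and $4\eta+3\gamma\le\epsilon$, Proposition 1 applies.

(ii) Fix a large integer $j$, take $p=\eta=1/j$, and restrict the prior to $\{\|\theta\|\le j\}$. The map $x\mapsto\ell_\cdot(x)$ is continuous for the supremum norm on this compact parameter set. Its range is totally bounded by the Arzelà–Ascoli theorem.

Cover the range by finitely many open balls of radius $\eta/2$ centred in the range. Their preimages are non-empty and open, so each has positive $G$-measure. Thus (i) applies with some finite $B_j$ that does not depend on $n$. With $\delta=e^{-\sqrt n}$ it gives $\epsilon\le5/j$ for all large $n$. Now let $j=j_n\to\infty$ sufficiently slowly. ∎

### A.3 Proof for Theorem 5

We adapt Le Cam's proof of the Bernstein–von Mises theorem (van der Vaart, 1998, Chapter 10). Put $\theta_h=\theta^*+h/\sqrt n$ and

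$$L^0_n(h)=\prod_i\frac{f_{\theta_h}(X_i)}{f_{\theta^*}(X_i)},\qquad L_n(h)=\prod_i\frac{k_{\theta_h}(Y_i)}{k_{\theta^*}(Y_i)} .$$

Let $s$ be the score and $I$ the information at $\theta^*$, and let $S_n=n^{-1/2}\sum_is(X_i)$. Local asymptotic normality (van der Vaart, 1998, Theorem 7.2) states that, for fixed $h$,

$$L_n^0(h)=\exp\{\langle h,S_n\rangle-\tfrac12h^\top Ih+o_P(1)\}. \tag{9}$$

The limit law has mean one and $\mathbb EL_n^0(h)\le1$. So $L_n^0(h)$ is uniformly integrable and $\mathbb EL_n^0(h)\to1$.

*Bounded $h$.* Let $s_n=s\,\mathbf 1\{\|s\|\le p_n^{-1/4}\}$. Then

$$\mathbb E\|s(X_1)-s_n(Y_1)\|^2\le2\mathbb E\|s(X_1)-s_n(X_1)\|^2+8p_n^{1/2}\to0 .$$

Hence $S_n$ differs by $o_P(1)$ from the centred sum $n^{-1/2}\sum_i\{s_n(Y_i)-\mathbb Es_n(Y_i)\}$. By (9), $L_n^0(h)$ differs by $o_P(1)$ from a function of $Y$. Truncating that function and using uniform integrability gives

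$$\mathbb E\big|L_n^0(h)-\mathbb E[L_n^0(h)\mid Y]\big|\to0 .$$

A change of measure gives $L_n(h)\ge\mathbb E[L_n^0(h)\mid Y]$, and $\mathbb EL_n(h)=1$. Thus $\mathbb E|L_n(h)-L_n^0(h)|\to0$. By dominated convergence, for every $M$,

$$\mathbb E\int_{\|h\|\le M}|L_n(h)-L_n^0(h)|\,\pi_0(\theta_h)\,dh\to0. \tag{10}$$

*Large $h$.* Let $E_n$ be the event that $n^{-1}\sum_i\phi(Y_i)$ is within $\kappa M/(4\sqrt n)$ of its mean under $\theta^*$. Chebyshev's inequality gives $\mathbb P(E_n^c)\le16/(\kappa M)^2$.

For $\|h\|>M$ and $n\ge M^2$, the mean under $\theta_h$ is displaced by at least $\frac\kappa2\min(1,\|h\|/\sqrt n)$. So (5) gives $\mathbb P_{\theta_h}(E_n)\le2e^{-c\min(\|h\|^2,n)}$. The prior density is bounded near $\theta^*$, and therefore

$$\mathbb E\Big[\mathbf 1_{E_n}\int_{\|h\|>M}L_n(h)\pi_0(\theta_h)\,dh\Big]\le C\int_{\|h\|>M}e^{-c\|h\|^2}dh+Cn^{d/2}e^{-cn}.$$

The same argument applies to $L_n^0$. Restricting the prior can only decrease these tail integrals.

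Letting $n\to\infty$ and then $M\to\infty$, we conclude from (10) that the two unnormalised posterior densities differ by $o_P(1)$ in $L^1(dh)$. By (9) and the tightness of $S_n$, the normalising constants are bounded away from zero in probability. Hence $\mathbb E\|\pi(\cdot\mid Y)-\pi^0(\cdot\mid X)\|_{TV}\to0$. Jensen's inequality, conditionally on $X$, completes the proof. ∎

### A.4 Proofs for Lemma 6 and Corollary 7

*Proof for Lemma 6.* Write $v=\vartheta-\theta$. For (i), take $a=0$ and use $|\ell_\vartheta(x)-\ell_\theta(x)|\le L\min(1,\|v\|)$. A grid of cubes gives the partition.

For (ii), choose $a$ with $\dot T_\theta^\top a=\nabla\ell_\theta(x)$ and $\|a\|\le L/\kappa$. If $\|v\|\le1$, Taylor's theorem bounds the remainder in Assumption 4 by $(L/2+L/\kappa^2)\|v\|^2$. If $\|v\|>1$, the remainder is at most $L+2L/\kappa$, because $\|T_\theta\|\le2$. In both cases (4) gives the claim. ∎

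*Proof for Corollary 7.* Take $A=\Omega_n=\Omega$ and $B=\max(C_*,1)/\omega$. With $\lambda=(1-p)f_\theta/k_\theta\le\min\{1,f_\theta/(pg)\}$,

$$\nabla\ell_\theta=\lambda\nabla\log f_\theta,\qquad\nabla^2\ell_\theta=\lambda\nabla^2\log f_\theta+\lambda(1-\lambda)\nabla\log f_\theta\nabla\log f_\theta^\top. \tag{11}$$

Since $\sup_{t\ge0}\min(1,e^{-t}/p)(1+t)^{2b}\le C\log^{2b}(e/p)$, the bounds on $\ell$ in Lemma 6 hold with $L=C\log^{2b}(e/p)$.

Definition 2 also gives $\|\nabla f_\theta\|+\|\nabla^2f_\theta\|\le Cg$. Consider the functions

$$\int_0^1\langle v,\nabla f_{\theta+t(\vartheta-\theta)}\rangle\,dt,\qquad\theta,\vartheta\in\Omega,\quad\|v\|=1,\quad\vartheta-\theta=\|\vartheta-\theta\|v .$$

By dominated convergence they form a compact set $\mathcal V\subset L^1(\mu)$. Its members are $(f_\vartheta-f_\theta)/\|\vartheta-\theta\|$ and $\langle v,\nabla f_\theta\rangle$. Identifiability and nonsingularity imply that $0\notin\mathcal V$.

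Cover $\mathcal V$ by finitely many balls with centres $\psi_1,\dots,\psi_J\in\mathcal V$ and radii $\|\psi_j\|_1/2$. Put $\phi=J^{-1/2}(\operatorname{sign}\psi_j)_{j\le J}$. Then

$$\Big\|\int\phi\,\psi\,d\mu\Big\|\ge\tfrac12J^{-1/2}\min_j\|\psi_j\|_1\qquad\text{for all }\psi\in\mathcal V .$$

So Lemma 6(ii) applies with $\phi_\theta=\phi$, $\dot T_\theta=\int\phi\,\nabla f_\theta^\top d\mu$ and a constant $\kappa$. Finally, $\epsilon\le1$ forces $p\ge1/n$, so $\log\mathcal N\le C\log n$. Apply Theorem 3. ∎

## Appendix B. Proofs for Sections 4 and 5

### B.1 Proof for Theorem 8

The upper bound in (i) is Corollary 7. For the rest, write $H(\theta)=\sum_i\ell_\theta(Y_i)$. The functions $\theta\mapsto\ell_\theta(y)$ are Lipschitz, uniformly in $y$ and $p$.

*Two modes.* We have

$$\{1+(3-\theta)^2\}\{1+(3+\theta)^2\}=100-16\theta^2+\theta^4 .$$

This is at least $85$ on $[-1,1]$ and at most $52$ on $[2,3]$, and $\frac12\log(85/52)>0.24$. Suppose that all but $c_0n$ entries of $Y$ can be arranged in pairs $\{3,-3\}$. If $c_0$ and $p_0$ are small and $n$ is large, then $H(\theta')-H(\theta)\ge n/5$ for $|\theta|\le1$ and $\theta'\in[2,3]$. Hence

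$$\pi([-1,1]\mid Y)\le2e^{-n/5}. \tag{12}$$

*Choosing a mode.* Put $D_\theta(y)=\ell_\theta(y)-\ell_{-\theta}(y)$. This function is odd in $y$, vanishes at $\bot$, and has $G$-mean zero. For $\theta\in[1,3]$,

$$e^{D_\theta(3)}\ge\frac{p+4(1-p)}{p+\frac{20}{17}(1-p)}\ge2 .$$

Let $X^+$ consist of $k$ entries equal to $3$, a further $\lfloor(n-k)/2\rfloor$ pairs $\{3,-3\}$, and one entry $0$ if needed. Let $X^-$ be obtained by changing the first $k$ entries to $-3$. By symmetry, $Q_{X^-}$ is the reflection of $Q_{X^+}$.

For (ii), take $k=1$ and $Y=X^+$. Then $H(\theta)-H(-\theta)\ge\log2$ on $[1,3]$. With (12), this gives $\pi(\theta>0\mid X^+)\ge2/3-o(1)$, and likewise $\pi(\theta>0\mid X^-)\le1/3+o(1)$.

For (i), put $t=\log(1/\delta)$, so that $2\log n\le t\le np$. Let $Y$ be the contamination of $X^+$. The sum $\sum_iD_\theta(Y_i)$ has mean $(1-p)kD_\theta(3)$, bounded summands, and variance at most $Cnp$. Apply (5) on a grid of mesh $1/n$ and use the Lipschitz property. With probability at least $1-\delta$,

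$$H(\theta)-H(-\theta)\ge\tfrac k2\log2-C\sqrt{npt}\qquad\text{for all }\theta\in[1,3].$$

Choose $k=\lceil C_1\sqrt{npt}\rceil$, with $C_1$ so large that the right side is at least $t$. Then $\pi([-3,-1]\mid Y)\le\delta$.

For small $p_0$ we have $k\le C_1np+1\le c_0n/4$. Moreover, at most $c_0n/4$ entries are replaced, except with probability $e^{-cn}\le\delta$. So (12) applies, and its right side is at most $2\delta$. Altogether

$$Q_{X^+}(\theta\le0)\le5\delta,\qquad Q_{X^-}(\theta\le0)\ge1-5\delta .$$

By (2), $(\epsilon,\delta)$-DP requires $1-5\delta\le e^{k\epsilon}(5+k)\delta$. Since $k\le n\le\delta^{-1/2}$, this gives $k\epsilon\ge t/4$ for large $n$, which is the lower bound. ∎

### B.2 Proof for Proposition 9

Let $\varphi$ be the standard normal density, and let $\bar w$ bound $\|w\|$. Since $g_a(y)\asymp(1+|y|)^{-1-a}$ and $1+|y|\le(1+|t|)(1+|y-t|)$,

$$\frac{\varphi(y-t)}{g_a(y)}\le C(1+|t|)^{1+a}e^{-(y-t)^2/4}. \tag{13}$$

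This justifies the choice of $\bar r_\theta$. For $\|\theta\|\le R_0$ it also shows that $f_\theta\le pg/\sqrt n$ on $\{|y|\ge\bar wR_0+C\sqrt{\log n}\}$. This set has $G$-measure at least $cR_0^{-a}$, so Assumption 3 holds with $B=CR_0^{1+a}$.

On $\Omega_n$, the weight in (11) satisfies $\lambda\le\min\{1,n^Ce^{-(y-\langle\theta,w\rangle)^2/4}\}$. Hence the gradient and Hessian of $\ell_\theta$ are $O(\log n)$. So is its oscillation, since $p\le r_\theta\le n^C$.

Take $\phi_\theta(w,y)=\bar w^{-1}w\tanh(y-\langle\theta,w\rangle)$. With $v=\vartheta-\theta$,

$$T_\theta(\vartheta)=\bar w^{-1}\mathbb E[w\,\zeta(\langle v,w\rangle)],\qquad\zeta(t)=\int\tanh(t+y)\varphi(y)\,dy .$$

The function $\zeta$ is odd and increasing, with $\zeta'(0)>0$ and bounded second derivative. Thus $t\zeta(t)\ge c\min(t^2,|t|)$, and

$$\langle v,T_\theta(\vartheta)\rangle\ge\frac{c\,\mathbb E\langle v,w\rangle^2}{\max(1,\bar w\|v\|)}\ge c\|v\|\min(1,\|v\|).$$

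This proves (4) on all of $\mathbb R^d$, which is also the condition needed in Theorem 5. Lemma 6(ii) applies with $\dot T_\theta=\bar w^{-1}\zeta'(0)\mathbb E[ww^\top]$. It gives $\beta=2$, $\Lambda=C\log n$ and $\log\mathcal N\le C\log n$, so Theorem 3 yields the stated $\epsilon$.

For the Gaussian prior, $n\log(\bar r_\theta/p)\le\|\theta\|^2/4$ when $\|\theta\|\ge R=C\sqrt{n\log n}$. The integral in Assumption 1 is then at most $Ce^{-R^2/8}\le\delta/8$. For the other prior, $n\log(\bar r_\theta/p)\le e^{\|\theta\|}/2$ when $\|\theta\|\ge R=C\log n$. The integral is then at most $C\exp(-e^R/4)\le\delta/8$. ∎

### B.3 Proof for Theorem 10

The upper bound is Proposition 9 with $R_0=R=C\sqrt{n\log n}$. For the lower bounds, we use most records to hold the intercept near $y_0=\sqrt n$, where contamination is sparse. A few further records then control the slope.

Write records as $(s,y)$, and put

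$$\lambda_\theta(s,y)=\ell_\theta(s,y)-\log p=\log\Big\{1+\frac{(1-p)\varphi(y-\theta_1-\theta_2s)}{p\,g_a(y)}\Big\},\qquad m=np\,g_a(y_0)\asymp n^{-2\varkappa}.$$

Fix a constant $u\ge20$ and an integer $1\le k\le n^{1/3}$. Let $X^\pm$ consist of $n-k$ records $(0,y_0)$ and $k$ records $(\pm1,y_0+u)$. The two output laws are related by the reflection $\theta_2\mapsto-\theta_2$.

Run the sampler on $X^+$ and condition on the replaced positions. With probability tending to one, $K\le2np$ records are replaced, and the numbers of survivors of the two kinds satisfy $n'\ge n/2$ and $k'\ge k/2$. Up to a constant, the log-likelihood is

$$n'\lambda_\theta(0,y_0)+k'\lambda_\theta(1,y_0+u)+V(\theta),\qquad V(\theta)=\sum_{j\le K}\lambda_\theta(W_j), \tag{14}$$

where the $W_j$ are i.i.d. from $G$.

For either kind of surviving record, $\lambda_\theta=\log(1+e^{L-\xi^2/2})$. Here $\xi$ is the residual, and $L\asymp\log n$ depends on the kind of record. For large $n$,

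$$\lambda_\theta\ge L-\tfrac12\ \text{ if }|\xi|\le1,\qquad\lambda_\theta\le L-49\ \text{ if }|\xi|\ge10. \tag{15}$$

*Step 1: localisation.* By Proposition 9 and the proof of Proposition 1, the posterior mass of $\{\|\theta\|>n\}$ tends to zero. On the complement, $0\le\lambda_\theta\le C\log n$, so the last two terms in (14) are $o(n)$.

Without these terms the posterior is a product measure. It gives $\{|\theta_2|>y_0/2\}$ mass at most $2e^{-n/8}$. By (15), it gives $\{|\theta_1-y_0|>10\}$ mass at most $e^{-48n'}/\varphi(y_0)\le e^{-n}$. A factor $e^{o(n)}$ cannot overcome these bounds. The full posterior therefore concentrates on

$$\Theta=\{|\theta_1-y_0|\le10,\ |\theta_2|\le y_0/2\}.$$

*Step 2: the replaced records.* Define

$$\Psi(t)=\int g_a(y)\log\Big\{1+\frac{(1-p)\varphi(y-t)}{p\,g_a(y)}\Big\}dy,$$

so that $\mathbb EV(\theta)=K\,\mathbb E\Psi(\theta_1+\theta_2s)$. For $t\in[y_0/3,2y_0]$ we claim that

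$$\Psi(t)\le Cg_a(y_0)\log^2n,\qquad|\Psi'(t)|\le Cg_a(y_0)y_0^{-1}\log^2n. \tag{16}$$

On $|y-t|\le\log n$ the integrand is at most $Cg_a(y_0)\log n$. Elsewhere it is at most $\varphi(y-t)/p$, whose integral is smaller than any power of $n$. This gives the first bound.

For the second, substitute $y=t+\xi$ before differentiating. The derivative of $\gamma\mapsto\gamma\log(1+z/\gamma)$ lies between $0$ and $\log(1+z/\gamma)$, and $|g_a'(y)|\le Cg_a(y)/(1+|y|)$. The same splitting of the integral then proves the claim.

Since $m/y_0\asymp n^{-\alpha-a/2}$, (16) gives $K|\Psi'|\le1$ for large $n$. It also gives $\operatorname{Var}V(\theta)\le Cm\log^3n$ on $\Theta$. Each summand of $V$ is bounded by $C\log n$ and is $C\log n$-Lipschitz in $\theta$. Apply (5) on a grid of mesh $n^{-2}$. With probability tending to one,

$$|V(\theta)-K\Psi(\theta_1)|\le|\theta_2|+\sigma\quad\text{on }\Theta,\qquad\sigma:=C(1+\sqrt m)\log^2n. \tag{17}$$

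For the rest of the proof, fix $\theta_1$ with $|\theta_1-y_0|\le10$, and put $v=y_0+u-\theta_1\in[u-10,u+10]$. Records of the second kind have residual $v-\theta_2$. All estimates below are uniform in $\theta_1$.

*Step 3: the case $\varkappa<0$.* Take $u=20$ and $k=\lceil\sigma\rceil=n^{-\varkappa+o(1)}$. This is admissible because $-\varkappa<1/4$. By (15) and (17), the conditional posterior odds of $\theta_2\in[-y_0/2,0]$ against $\theta_2\in[v-1,v]$ are at most $Ce^{2\sigma-48k'}\to0$.

Thus $Q_{X^+}(\theta_2\le0)\to0$ and $Q_{X^-}(\theta_2\le0)\to1$. Since $k\delta\to0$, inequality (2) gives $k\epsilon^*(\delta)\to\infty$. Hence $\epsilon^*(\delta)\ge n^{\varkappa+o(1)}$.

*Step 4: the case $\varkappa>0$.* Take $k=1$ and put $\Gamma=n^{\min(\varkappa,1/4)}$. The probability that some $W_j$ has a response within $\Gamma$ of $y_0$ is $O(m\Gamma)\to0$. In the absence of such a record, (13) gives $V(\theta)=o(1)$ uniformly on $|\theta_2|\le\Gamma/2$.

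On $\Gamma/2\le|\theta_2|\le y_0/2$, (16) and (17) bound the last two terms in (14) by $|\theta_2|+C\log^2n$. These terms are non-negative everywhere, so the Gaussian prior makes this region negligible.

The conditional law of $\theta_2$ is therefore within $o(1)$, in total variation, of the law with density proportional to

$$e^{-\theta_2^2/2}\big\{1+e^{L-(v-\theta_2)^2/2}\big\}.$$

As $L\to\infty$, this law converges to $N(v/2,1/2)$. Consequently,

$$\limsup_nQ_{X^+}(\theta_2\le0)\le\mathbb P\{N(0,1)\ge(u-10)/\sqrt2\}.$$

The same bound holds for $Q_{X^-}(\theta_2\ge0)$. The datasets $X^\pm$ are neighbours and $u$ is arbitrarily large, so $\epsilon^*(\delta)\to\infty$. ∎
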